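\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\DeclareMathOperator{\Age}{Age}
\DeclareMathOperator{\tp}{tp}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rest}{{\restriction}}

\title{Metric Fraïssé limits from a single inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Ben Yaacov's Fraïssé theorem for metric structures:
  Fraïssé classes are exactly the ages of separable approximately ultra-homogeneous structures, and such a structure is determined by its age and is universal for it.

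  Limits are described by one inequality between distances of types.
  The inequality passes to closures, which gives existence, and it telescopes, which gives uniqueness, homogeneity and universality.
\end{abstract}

\maketitle

\section*{Introduction}

A theorem of \textsc{Fraïssé} \cite{Fra} relates countable structures to classes of finitely generated ones, in two directions:
\begin{enumerate}
\item The age of a countable ultra-homogeneous structure is hereditary, has joint embedding and amalgamation, and is countable up to isomorphism.
\item Each non-empty class with these properties is the age of exactly one such structure, its \emph{limit}.
  The limit contains a copy of every countable structure whose age lies in the class.
\end{enumerate}

A first metric version is due to Schoretsanitis \cite{Sch}, whose thesis we know only through the accounts in \cite{BY,MT}.
The general theorem, for unbounded structures with merely continuous symbols in a language of any size, is due to Ben Yaacov \cite{BY}.
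His proof rests on a calculus of \emph{approximate isometries}, which Masumoto \cite{Mas} worked out in detail and extended to categories.
Kubiś \cite{Kub} developed a parallel theory of Fraïssé sequences in metric-enriched categories, close to his treatment with Solecki \cite{KS} of the Gurarij space.

We prove Ben Yaacov's theorem (Theorem~\ref{thm:Main}) using only the distance $\partial$ between types, which already occurs in its statement.
We ask of a limit $M$ that
\begin{gather*}
  \inf_{\bar b \in M^n} \bigl[ d(\bar a,\bar b) + 2\partial(\bar b,p) \bigr] \leq \partial(\bar a,p)
\end{gather*}
for every $n$-type $p$ and every tuple $\bar a$ of length at most $n$, where objects of unequal length are compared on their common coordinates.
This shortens both halves of the argument:
\begin{itemize}
\item Existence.
  Both sides are Lipschitz in $\bar a$ and $p$, so it suffices to arrange the inequality on countable dense sets.
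  No rational approximations and no separate recognition criterion (as in \cite[Lemma~2.16]{BY}) are needed.
\item Back-and-forth.
  Each step is one instance of the inequality, and the instances add up to a telescoping sum.
  That sum shows at once that the tuples converge, that their limits have the same type, and that they have not moved far.
  No invariant has to be carried from step to step.
\end{itemize}
Approximate isometries, with their composition, topology and strict refinement, therefore play no part, and no auxiliary category is built.
The proof occupies Sections~\ref{sec:Types} and~\ref{sec:Limits} and quotes no earlier result.
It includes the completion of chains and the passage from a homogeneous structure to its age, which \cite{BY} only indicates.
Section~\ref{sec:Recognising} gives an example and checks that our limits are those of \cite{BY}.

The ingredients have precedents.
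The definitions of Section~\ref{sec:Types} are those of \cite{BY}, phrased with the distance between types of continuous logic \cite{BBHU}, and Lemma~\ref{lem:Amalgam} is the usual argument for the triangle inequality (see \cite{BNT}).
Back-and-forth with summable errors is traditional (see \cite[Facts~1.4 and~1.5]{BU} and \cite{KS,Kub}).
The closest relatives of our inequality that we know are condition (B) in \cite[Section~3]{Kub} and the axioms for distance predicates in \cite[Section~9]{BBHU}.
Bounding each step by the decrease of a potential is the device behind Caristi's fixed point theorem \cite{Car}.
Our contribution is to give the extension property a form to which this device applies, and to derive the whole theorem from it.

\section{Distances between types}
\label{sec:Types}

Fix a language $\cL$ of predicate and function symbols, with the distance $d$ among the predicates.
A \emph{structure} is a complete metric space, possibly empty, on which the predicates are interpreted as continuous real-valued maps and the function symbols as continuous operations.
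An \emph{embedding} is a map preserving all symbols.
The substructure $\langle X \rangle$ generated by a set $X$ is the closure of the set of values of terms on $X$.
The \emph{age} $\Age(A)$ consists of the finitely generated structures that embed in $A$.
Tuples are finite and carry the maximum distance, which is zero for empty tuples.

The \emph{type} $\tp(\bar a)$ of a tuple is the function sending each atomic formula $R(t_1(\bar x),\ldots,t_k(\bar x))$ to its value at $\bar a$.
We write $\bar a \equiv \bar b$ for equality of types.
Suppose that a finite or infinite sequence $\bar a$ generates $A$, and that $\bar b$ in $B$ gives the same values to all atomic formulae.
Then $t(\bar a) \mapsto t(\bar b)$ is a well-defined isometry respecting the symbols.
By completeness and continuity it extends to an embedding $A \to B$ with image $\langle \bar b \rangle$.
Thus a finite partial isomorphism is just a pair of tuples of the same type.

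\begin{dfn}
  A structure $M$ is \emph{approximately ultra-homogeneous} if, whenever $\bar a \equiv \bar b$ in $M$ and $\varepsilon > 0$, some automorphism $g$ of $M$ satisfies $d(g\bar a,\bar b) < \varepsilon$.
\end{dfn}

\begin{dfn}
  Let $\cK$ be a class of finitely generated structures.
  Call $A$ a \emph{$\cK$-structure} if $\Age(A) \subseteq \cK$.
  We consider the following properties of $\cK$.
  \begin{itemize}
  \item \emph{HP} (heredity): all members of $\cK$ are $\cK$-structures.
  \item \emph{JEP} (joint embedding): any two members of $\cK$ embed in a common member.
  \item \emph{NAP} (near amalgamation): if $\bar a$ in $A \in \cK$ and $\bar b$ in $B \in \cK$ have the same type, and $\varepsilon > 0$, then there are $C \in \cK$ and embeddings $g\colon A \to C$, $h\colon B \to C$ with $d(g\bar a,h\bar b) < \varepsilon$.
  \end{itemize}
  Assuming these, let $S_n$ be the set of types of $n$-tuples in members of $\cK$.
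  For $p,q \in S_n$ put
  \begin{gather*}
    \partial(p,q) = \inf \bigl\{ d(\bar a,\bar b) : C \in \cK,\ \bar a,\bar b \in C^n,\ \tp(\bar a) = p,\ \tp(\bar b) = q \bigr\}.
  \end{gather*}
\end{dfn}

This is the distance $d^\cK$ of \cite{BY}.
It is finite by JEP.
By HP, a structure is a $\cK$-structure exactly when its tuples have their types in the sets $S_n$.

\begin{conv}
  As an argument of $\partial$, a tuple stands for its type.
  When the two arguments of $d$ or $\partial$ differ in length, the longer is cut down to the length of the shorter.
  For instance, if $\bar a$ has length $m \leq n$ and $p \in S_n$, then $\partial(\bar a,p) = \partial(\tp(\bar a),p \rest m)$.
\end{conv}

Within one $\cK$-structure we have $\partial(\bar a,\bar b) \leq d(\bar a,\bar b)$.
Also, permuting, repeating or deleting coordinates does not increase $\partial$.

\begin{lem}
  \label{lem:Amalgam}
  Assume HP, JEP and NAP.
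  \begin{enumerate}
  \item Let $A \in \cK$, $\bar a \in A^m$, $p \in S_n$ with $m \leq n$, and $r > \partial(\bar a,p)$.
    Then some extension $C \in \cK$ of $A$ contains a realisation $\bar b$ of $p$ with $d(\bar a,\bar b) < r$.
  \item The function $\partial$ is a pseudo-metric on each $S_n$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $\bar b$ realise $p$ in $B' \in \cK$.
  Choose $B \in \cK$ containing $\bar a' \equiv \bar a$ and $\bar b' \equiv \bar b \rest m$ with $d(\bar a',\bar b') < r$.
  By NAP, amalgamate $A$ with $B$ so that $\bar a$ is close to $\bar a'$, and then the result with $B'$ so that $\bar b'$ is close to $\bar b \rest m$.
  If both errors are small enough, $d(\bar a,\bar b) < r$.

  For the triangle inequality, take realisations $\bar a$ of $p$ and $\bar b$ of $q$ in a member of $\cK$ with $d(\bar a,\bar b) < \partial(p,q) + \varepsilon$.
  By (i), add a realisation $\bar c$ of $s$ with $d(\bar b,\bar c) < \partial(q,s) + \varepsilon$.
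  Then $\partial(p,s) < \partial(p,q) + \partial(q,s) + 2\varepsilon$.
\end{proof}

\begin{dfn}
  A non-empty class $\cK$ with HP, JEP and NAP is a \emph{Fraïssé class} if it also satisfies:
  \begin{itemize}
  \item \emph{PP} (Polish property): each $(S_n,\partial)$ is separable and complete.
  \item \emph{CP} (continuity property): for each $n$-ary predicate $R$, the map $\tp(\bar a) \mapsto R(\bar a)$ is continuous on $S_n$.
    For each $n$-ary function symbol $f$ and each $m$, the map $\tp(\bar a,\bar b) \mapsto \tp(\bar a,\bar b,f(\bar a))$ is continuous from $S_{n+m}$ to $S_{n+m+1}$.
  \end{itemize}
\end{dfn}

\begin{lem}
  \label{lem:Completion}
  Let $\cK$ be a Fraïssé class.
  \begin{enumerate}
  \item For each atomic formula $\varphi$ in $n$ variables, $p \mapsto p(\varphi)$ is continuous on $S_n$.
    In particular, $\partial$ is a metric.
  \item Let $X$ be the union of a chain $A_0 \subseteq A_1 \subseteq \cdots$ in $\cK$.
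    Then the symbols extend continuously to the completion $\widehat X$ and make it a $\cK$-structure.
  \end{enumerate}
\end{lem}
\begin{proof}
  The map in (i) is a composition of maps given by CP and of rearrangements of coordinates: append the values of the subterms of $\varphi$ one at a time, and then evaluate the predicate.

  For (ii), the map $\tp\colon X^n \to S_n$ is $1$-Lipschitz, so by PP it has a continuous extension $\tau\colon \widehat X^n \to S_n$.
  By (i), every atomic formula $\varphi$ has a continuous extension $\bar a \mapsto \tau(\bar a)(\varphi)$ from $X^n$ to $\widehat X^n$.
  This deals with the predicates.
  For a function symbol $f$, the extension of $d(f(\bar x),f(\bar y))$ vanishes on the diagonal, by density.
  Hence $d(f(\bar a),f(\bar b)) \to 0$ as $\bar a,\bar b \in X^n$ tend to a common point of $\widehat X^n$, and so $f$ extends continuously.

  In the resulting structure, $\varphi(\bar a)$ and $\tau(\bar a)(\varphi)$ are continuous in $\bar a$ and agree on $X^n$.
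  Therefore $\tp(\bar a) = \tau(\bar a) \in S_n$ for all $\bar a \in \widehat X^n$.
\end{proof}

\section{Metric Fraïssé limits via a telescoping sum}
\label{sec:Limits}

\begin{dfn}
  \label{dfn:Limit}
  A \emph{limit} of a Fraïssé class $\cK$ is a separable $\cK$-structure $M$ such that, for all $m \leq n$, $\bar a \in M^m$ and $p \in S_n$,
  \begin{gather}
    \label{eq:Limit}
    \tag{$*$}
    \inf_{\bar b \in M^n} \bigl[ d(\bar a,\bar b) + 2\partial(\bar b,p) \bigr] \leq \partial(\bar a,p).
  \end{gather}
\end{dfn}

One may read $\partial(\bar a,p)$ as a budget.
It has to pay for the displacement of $\bar a$ and, twice over, for the error that remains.

\begin{lem}
  \label{lem:Existence}
  Each Fraïssé class $\cK$ has a limit.
\end{lem}
\begin{proof}
  Let the types $p_0,p_1,\ldots$ include a dense subset of every $S_n$.
  We build increasing sequences of structures $A_k \in \cK$ and finite sets $D_k \subseteq A_k$, starting with any $A_0$ and with $D_0 = \emptyset$.
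  At stage $k$ there are finitely many pairs $(\bar a,p_j)$ with $j \leq k$ and $\bar a$ a tuple from $D_k$ no longer than $p_j$.
  Applying Lemma~\ref{lem:Amalgam} to each in turn, we obtain $A_{k+1}$ containing, for each pair, a realisation $\bar b$ of $p_j$ with $d(\bar a,\bar b) < \partial(\bar a,p_j) + 2^{-k}$.
  Add the entries of these realisations to $D_k$ to form $D_{k+1}$.

  By Lemma~\ref{lem:Completion}, the completion of $\bigcup A_k$ is a $\cK$-structure.
  Let $M$ be the closure in it of the countable set $D = \bigcup D_k$.
  By construction, \eqref{eq:Limit} holds when $\bar a$ comes from $D$ and $p$ is some $p_j$.
  Both sides are Lipschitz in $(\bar a,p)$, so it holds for all $\bar a$ from $M$ and all $p$.

  It remains to see that $M$ is closed under each function symbol $f$.
  Given $\bar a$ in $M$, apply \eqref{eq:Limit} to $p = \tp(\bar a,f(\bar a))$, for which $\partial(\bar a,p) = 0$.
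  We obtain tuples $(\bar a^k,c^k)$ in $M$ with $\bar a^k \to \bar a$ and $\tp(\bar a^k,c^k) \to p$.
  By Lemma~\ref{lem:Completion}(i), $d(f(\bar a^k),c^k) \to 0$.
  Hence $f(\bar a) = \lim c^k \in M$.
\end{proof}

\begin{thm}
  \label{thm:BackAndForth}
  Let $M$ be a limit of a Fraïssé class $\cK$, and $A$ a countably generated $\cK$-structure.
  Let $\bar a \in A^m$, $\bar b \in M^m$ and $r > \partial(\bar a,\bar b)$.
  \begin{enumerate}
  \item There is an embedding $f\colon A \to M$ with $d(f\bar a,\bar b) < r$.
  \item If $A$ is also a limit, $f$ can be taken to be an isomorphism.
  \end{enumerate}
\end{thm}
\begin{proof}
  Choose $\varepsilon_k > 0$ with $\partial(\bar a,\bar b) + \sum \varepsilon_k < r$.
  Starting from $\bar a^0 = \bar a$ and $\bar b^0 = \bar b$, we construct tuples $\bar a^k$ in $A$ and $\bar b^k$ in $M$, of a common length which does not decrease with $k$, such that
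  \begin{gather}
    \label{eq:Step}
    d(\bar a^k,\bar a^{k+1}) + d(\bar b^k,\bar b^{k+1}) + 2\partial(\bar a^{k+1},\bar b^{k+1})
    \leq \partial(\bar a^k,\bar b^k) + \varepsilon_k.
  \end{gather}
  In a \emph{forth} step, $\bar a^{k+1}$ is $\bar a^k$ followed by any finite list of points of $A$.
  The first term of \eqref{eq:Step} is then zero, and $\bar b^{k+1}$ is given by \eqref{eq:Limit} applied to $\bar b^k$ and $\tp(\bar a^{k+1})$.
  If $A$ is a limit, we may exchange the roles of $A$ and $M$ and make a \emph{back} step.
  For (i) we only go forth, appending each point of a countable generating set of $A$ infinitely often.
  For (ii) we alternate, and do the same for $M$.

  Add up the inequalities \eqref{eq:Step}.
  One of the two copies of $\partial(\bar a^{k+1},\bar b^{k+1})$ cancels against the next right hand side, and we get
  \begin{gather}
    \label{eq:Sum}
    \sum_k \bigl[ d(\bar a^k,\bar a^{k+1}) + d(\bar b^k,\bar b^{k+1}) + \partial(\bar a^{k+1},\bar b^{k+1}) \bigr]
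    \leq \partial(\bar a,\bar b) + \sum_k \varepsilon_k < r.
  \end{gather}
  So the tuples converge coordinate-wise to (possibly infinite) sequences $\bar a^\infty$ in $A$ and $\bar b^\infty$ in $M$, and $\partial(\bar a^k,\bar b^k) \to 0$.
  Since $\tp$ is $1$-Lipschitz and $\partial$ is a metric, corresponding finite initial segments of $\bar a^\infty$ and $\bar b^\infty$ have the same type.

  An entry of $\bar a^k$ lies within $\sum_{j \geq k} d(\bar a^j,\bar a^{j+1})$ of an entry of $\bar a^\infty$.
  Each chosen generator occurs in $\bar a^k$ for arbitrarily large $k$, so it lies in the closure of the entries of $\bar a^\infty$.
  Thus $\bar a^\infty$ generates $A$, and in case (ii) $\bar b^\infty$ likewise generates $M$.
  Hence $\bar a^\infty \mapsto \bar b^\infty$ extends to an embedding $f\colon A \to M$, which is onto in case (ii).
  Finally, $d(f\bar a,\bar b) \leq d(\bar a,\bar a^\infty) + d(\bar b^\infty,\bar b) < r$ by \eqref{eq:Sum}.
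\end{proof}

\begin{thm}[{Ben Yaacov \cite[Theorem~2.21]{BY}}]
  \label{thm:Main}
  For a class $\cK$ of finitely generated structures, these two conditions are equivalent:
  \begin{enumerate}
  \item $\cK$ is a Fraïssé class.
  \item $\cK = \Age(M)$ for some separable approximately ultra-homogeneous $M$.
  \end{enumerate}
  Any $M$ as in (ii) is a limit of $\cK$.
  It is the only limit up to isomorphism, and every separable $\cK$-structure embeds in it.
\end{thm}
\begin{proof}
  Assume (i), and let $M$ be a limit (Lemma~\ref{lem:Existence}).
  Apply Theorem~\ref{thm:BackAndForth} with $m = 0$.
  It shows that all limits are isomorphic, and that every countably generated $\cK$-structure embeds in $M$.
  This covers the separable $\cK$-structures and the members of $\cK$, so $\Age(M) = \cK$.
  Applied with $A = M$ and $\bar a \equiv \bar b$, it shows that $M$ is approximately ultra-homogeneous.

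  Now let $M$ be as in (ii).
  We must show that $\cK$ is a Fraïssé class and that $M$ is a limit.
  Like any age, $\cK$ is non-empty and has HP and JEP.
  For NAP we may assume that $A,B \subseteq M$; take an automorphism $g$ with $d(g\bar a,\bar b) < \varepsilon$, and $C = \langle gA \cup B \rangle$.
  Next we claim:
  \begin{quote}
    If $\bar a \in M^m$, $p \in S_n$ with $m \leq n$, and $r > \partial(\bar a,p)$, then $p$ has a realisation $\bar b$ in $M$ with $d(\bar a,\bar b) < r$.
  \end{quote}
  Indeed, Lemma~\ref{lem:Amalgam} gives such a realisation in an extension $C \in \cK$ of $\langle \bar a \rangle$.
  Embed $C$ in $M$, and compose with an automorphism that brings the image of $\bar a$ close enough to $\bar a$.

  The claim implies \eqref{eq:Limit}, so only PP and CP are left.
  The map $\tp\colon M^n \to S_n$ is $1$-Lipschitz and onto, so $S_n$ is separable.
  If $\partial(p_k,p_{k+1}) < 2^{-k}$ for all $k$, the claim gives successive realisations $\bar a^k$ of $p_k$ with $d(\bar a^k,\bar a^{k+1}) < 2^{-k}$.
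  Then $p_k \to \tp(\lim \bar a^k)$, so $S_n$ is complete.
  Lastly, if $p_k \to \tp(\bar a)$, the claim gives realisations of the $p_k$ converging to $\bar a$.
  Thus CP follows from the continuity of the symbols on $M$ and of $\tp$.
\end{proof}

\begin{rmk}
  Any constant greater than $1$ could replace $2$ in \eqref{eq:Limit}.
  The excess over $1$ is what keeps the term $\partial(\bar a^{k+1},\bar b^{k+1})$ in \eqref{eq:Sum}.
  Note also that we never assumed the members of $\cK$ to be separable, which is not obvious when $\cL$ is uncountable.
  It follows from their embedding in the limit.
\end{rmk}

\section{Recognising metric Fraïssé limits}
\label{sec:Recognising}

Nothing in this section is used above.

\subsection{The Gurarij space}

Finite dimensional real normed spaces form a Fraïssé class in which, by a formula of Henson \cite[Fact~3.2]{BY},
\begin{gather*}
  \partial(\bar a,\bar b) = \sup_{\sum |s_i| = 1} \Bigl| \bigl\| {\textstyle\sum} s_i a_i \bigr\| - \bigl\| {\textstyle\sum} s_i b_i \bigr\| \Bigr|.
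\end{gather*}
Let $G$ be a Gurarij space.
This means that $G$ is a separable Banach space and that, for finite dimensional $E \subseteq F$ and $\varepsilon > 0$, each isometric embedding $E \to G$ extends to a linear $T\colon F \to G$ with $\bigl| \|Tx\| - \|x\| \bigr| \leq \varepsilon \|x\|$ for all $x$.

Given $\bar a$ in $G$ and $r > \partial(\bar a,p)$, Lemma~\ref{lem:Amalgam} provides $F \supseteq \langle \bar a \rangle$ and a realisation $\bar c$ of $p$ in $F$ with $d(\bar a,\bar c) < r$.
Extend the inclusion $\langle \bar a \rangle \subseteq G$ to $T$ as above, and put $\bar b = T\bar c$.
Then $d(\bar a,\bar b) \leq (1+\varepsilon)r$ and $\partial(\bar b,p) \leq \varepsilon \max \|c_i\|$.
So \eqref{eq:Limit} holds, and we recover Lusky's uniqueness theorem \cite{Lus}, as in \cite{KS,BY}.

\subsection{Limits defined by approximate isomorphisms}

The word ``limit'' is defined differently in \cite[Definition~2.15]{BY}.
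We recall that definition and show that it agrees with ours.

Let $A$ and $M$ be $\cK$-structures.
An \emph{approximate isometry} is a map $\varphi\colon A \times M \to [0,\infty]$ satisfying
\begin{gather*}
  \varphi(x,y) \leq d(x,x') + \varphi(x',y), \qquad d(x,x') \leq \varphi(x,y) + \varphi(x',y),
\end{gather*}
and the same inequalities in the second variable.
These maps carry the topology of point-wise convergence.
Write $\varphi \lhd \psi$ if all approximate isometries near $\varphi$ are $\leq \psi$.
Call $\chi$ \emph{basic} if
\begin{gather}
  \label{eq:Basic}
  \chi(x,y) = \min_{i,j} \bigl[ d(x,u_i) + d(u'_i,v'_j) + d(v_j,y) \bigr],
\end{gather}
where $\bar u$ is in $A$, $\bar v$ is in $M$, and $\bar u' \equiv \bar u$, $\bar v' \equiv \bar v$ lie in one $C \in \cK$ (with $\min \emptyset = \infty$).
An \emph{approximate isomorphism} is a point-wise limit of approximate isometries lying above basic ones.
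We call $\psi$ \emph{strict} if $\varphi \lhd \psi$ for some approximate isomorphism $\varphi$.
The condition imposed on $M$ in \cite{BY} is:
\begin{itemize}
\item[(L)] For every $\cK$-structure $A$, finite $A_0 \subseteq A$, strict $\psi$ and $\varepsilon > 0$, there is a strict $\varphi \lhd \psi$ with $\inf_y \varphi(x,y) \leq \varepsilon$ for all $x \in A_0$.
\end{itemize}

\begin{prp}
  Let $\cK$ be a Fraïssé class.
  A separable $\cK$-structure $M$ satisfies \eqref{eq:Limit} if and only if it satisfies \textup{(L)}.
\end{prp}
\begin{proof}
  For finite $U \subseteq A$, $V \subseteq M$ and $\delta > 0$, let
  \begin{gather*}
    \varphi^{U,V,\delta}(x,y) = \delta + \min_{(u,v) \in U \times V} \bigl[ d(x,u) + \varphi(u,v) + d(v,y) \bigr].
  \end{gather*}
  This is an approximate isometry equal to $\varphi + \delta$ on $U \times V$.
  If an approximate isometry $\theta$ is less than $\varphi + \delta$ at each point of $U \times V$, then $\theta \lhd \varphi^{U,V,\delta}$.
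  A partial isomorphism $e$ with finite domain $U$ gives the basic map $\hat e(x,y) = \min_{u \in U} [ d(x,u) + d(eu,y) ]$.
  Hence $\hat e + \delta = \hat e^{\,U,eU,\delta}$ is strict.

  Assume \eqref{eq:Limit}, and let $A_0$, $\psi$, $\varepsilon$ be as in (L).
  The open set $\{\theta : \theta \lhd \psi\}$ contains an approximate isomorphism, and so contains some $\theta$ lying above a basic $\chi$ as in \eqref{eq:Basic}.
  For large $U$, $V$ and small $\delta$ it also contains $\theta^{U,V,\delta}$, whence $\chi^{U,V,\delta} \leq \psi$.
  We take $U$ to contain $A_0$ and $\bar u$, and put $\eta = \min(\varepsilon,\delta/3)$.
  Theorem~\ref{thm:BackAndForth} gives $h\colon C \to M$ with $d(h\bar v',\bar v) < \eta$, and then $f\colon \langle U \rangle \to M$ with $d(f\bar u,h\bar u') < \eta$.
  Let $e = f \rest U$ and $\varphi = \hat e + \eta$, which is strict.
  On $U \times V$ we have $\varphi(x,y) = d(fx,y) + \eta < \chi(x,y) + \delta$, so $\varphi \lhd \psi$.
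  Also $\varphi(x,fx) \leq \varepsilon$ for $x \in A_0$.

  Conversely, assume (L), and let $\bar a \in M^m$, $p \in S_n$, $r > \partial(\bar a,p)$ and $\delta > 0$.
  By Lemma~\ref{lem:Amalgam}, some extension $A \in \cK$ of $\langle \bar a \rangle$ contains a realisation $\bar c$ of $p$ with $d(\bar a,\bar c) < r$.
  Let $e$ be the identity on $\bar a$, viewed as a partial map from $A$ to $M$.
  By (L) there are an approximate isomorphism $\varphi \leq \hat e + \delta$ and $\bar b \in M^n$ with $\varphi(c_i,b_i) < 2\delta$ for all $i < n$.
  For $i < m$ we get $d(a_i,b_i) \leq \varphi(c_i,a_i) + \varphi(c_i,b_i) < r + 3\delta$.
  Moreover, some basic $\chi$ as in \eqref{eq:Basic} satisfies $\chi(c_i,b_i) < 2\delta$ for all $i < n$.
  By NAP, amalgamate $C$ with $A$ so that $\bar u'$ is close to $\bar u$, and then with $\langle \bar v,\bar b \rangle$ so that $\bar v'$ is close to $\bar v$.
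  This shows that $\partial(\bar b,p) < 2\delta$.
  The left hand side of \eqref{eq:Limit} is therefore less than $r + 7\delta$, which suffices.
\end{proof}

\end{document}
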